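\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Rdd}{\R^{2d}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\dot{\mathcal W}}
\newcommand{\T}{\mathsf T}
\newcommand{\Hu}{\mathsf H}
\newcommand{\Dh}{\boldsymbol\nabla}
\newcommand{\DDh}{\boldsymbol\Delta}
\newcommand{\Nrm}[2]{\|#1\|_{#2}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ct}{\widetilde C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\title{A Short Proof of the Quantum Sobolev Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E35, 81S30, 47A30}
\keywords{Sobolev inequalities, Schatten norms, coherent states}

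\begin{document}

\begin{abstract}
We give a short proof of Lafleche's Sobolev inequalities for Schatten norms of
commutators, in integer and fractional order, together with the estimates on the optimal
constants. The passage between operators and functions is reduced to one Schur test, and
no Besov spaces, convolution inequalities or Sobolev extremizers are needed. The same
argument shows that the quantum constant is never smaller than the classical one, and
gives an explicit constant in the Bessel--Sobolev inequality for all exponents.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Quantum mechanics replaces functions on the phase space $\Rdd$ by operators on
$L^2(\R^d)$. With $h=2\pi\hbar$, Lebesgue norms then become scaled Schatten norms, and
the gradient becomes a family of $2d$ commutators,
\begin{equation}\label{eq:dictionary}
  \Nrm{\rho}{\cL^p}=h^{d/p}\big(\Tr|\rho|^p\big)^{1/p},
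  \qquad
  \Dh\rho=\Big([\nabla,\rho],\big[\tfrac{x}{i\hbar},\rho\big]\Big).
\end{equation}
Bounds on $\Dh\rho$ that are uniform in $\hbar$ are a usual hypothesis in the mean-field
theory of fermions, see for example \cite{BPS}. Lafleche \cite{L} showed that they
improve integrability exactly as in the classical case: for compact $\rho$ and
$1\le p<2d$,
\[
  \Nrm{\rho}{\cL^q}\le C\,\Nrm{\Dh\rho}{\cL^p},\qquad \frac1q=\frac1p-\frac1{2d},
\]
with $C$ independent of $\hbar$. He also proved the fractional version, compared the best
constants with the classical ones, and deduced an uncertainty principle for the
Wigner--Yanase information (see also \cite{L2}).

Related embeddings on quantum tori and noncommutative Euclidean spaces have been obtained
from semigroup estimates, convolution inequalities and interpolation \cite{XXY,RST,STTZ}.
As far as we know, the argument of \cite{L} is the only one that gives both the
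first-order endpoint $p=1$ and the estimates on the constants.

The aim of this note is to simplify that argument. We keep its starting point, which is
to split $\rho$ into a Gaussian average of its translates, controlled by the classical
inequality, and a remainder, controlled by the inclusions between Schatten classes. The
idea of refining the constants by the Clarkson--McCarthy inequality and by Plancherel's
theorem also comes from \cite{L}. We remove the theory on which these steps rest there.
\begin{itemize}
\item The gradient is regarded as a single operator between two Hilbert spaces. One Schur
test (Lemma~\ref{lem:schur}) then does the work of Werner's Young inequality \cite{W},
which \cite{L} proves by bilinear interpolation, of the Berezin--Lieb inequalities, and
of the trace inequalities for vector valued operators.
\item The Clarkson--McCarthy inequality is applied once, in the space that defines the
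fractional seminorm. Quantum Besov spaces and the comparison of their norms are no
longer needed.
\item The lower bound on the constant follows from the same Schur test by a dilation. It
uses neither the form nor the regularity of the classical extremizers, and so it holds
for all exponents.
\end{itemize}
The same method proves the Bessel--Sobolev inequality without the
Hardy--Littlewood--Sobolev inequality for operators, and with an explicit constant. An
elementary proof of that inequality was asked for in \cite{L}.

\section{Notations and results}

Throughout, $s\in[0,1]$ and $1\le p\le q<\infty$ satisfy
\begin{equation}\label{eq:exponents}
  \frac1p-\frac1q=\frac{s}{2d}.
\end{equation}
We write $p'$ for the conjugate exponent, $\omega_a=2\pi^{a/2}/\Gamma(a/2)$, and
$\widehat f(w)=\int f(z)\,e^{-2i\pi z\cdot w}\dd z$. Integrals without a domain are over
$\Rdd$.

\subsection{Classical Sobolev spaces}

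Set $\Nrm{f}{\dot W^{0,p}}=\Nrm{f}{L^p}$ and $\Nrm{f}{\dot W^{1,p}}=\Nrm{\nabla f}{L^p}$.
For $0<s<1$, fix a normalization $\gamma_{s,p}>0$ and set
\[
  \Nrm{f}{\dot W^{s,p}}^p=\int\Nrm{f(\cdot-z)-f}{L^p}^p\,\nu(\mathrm dz),
  \qquad \nu(\mathrm dz)=\frac{\gamma_{s,p}\dd z}{|z|^{2d+sp}}.
\]
A function vanishes at infinity if $\{|f|>\lambda\}$ has finite measure for all
$\lambda>0$. For such functions, the classical Sobolev inequalities \cite{M,S} read
\begin{equation}\label{eq:classical}
  \Nrm{f}{L^q}\le C_{s,p}\Nrm{f}{\dot W^{s,p}}
  \quad\text{and, if }p>1,\quad
  \Nrm{f}{L^q}\le C^{\mathrm B}_{s,p}\Nrm{(-\Delta)^{s/2}f}{L^p},
\end{equation}
where $C_{s,p}$ and $C^{\mathrm B}_{s,p}$ denote the optimal constants. We also write
$\Nrm{f}{\dot H^s}=\Nrm{|2\pi w|^s\widehat f\,}{L^2}$, and, for $0<s<1$,
\[
  \kappa_{s,p}=\int\frac{|e^{iz_1}-1|^p}{|z|^{2d+sp}}\dd z .
\]
The usual convention $\Nrm{f}{\dot W^{s,2}}=\Nrm{f}{\dot H^s}$, adopted in \cite{L}, means
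that $\gamma_{s,2}=1/\kappa_{s,2}$.

\subsection{Quantum Sobolev spaces}

Let $\mathcal H=L^2(\R^d)$. A family $B=(B_1,\dots,B_m)$ of operators is identified with
the operator $\varphi\mapsto(B_k\varphi)_k$ from $\mathcal H$ to $\mathcal H^m$. Thus
$|B|^2=\sum_kB_k^*B_k$, and \eqref{eq:dictionary} defines $\Nrm{B}{\cL^p}$. Commutators
are understood as forms on the Schwartz space.

For $z=(x_0,\xi_0)$, let $\tau_z=e^{i\xi_0\cdot x/\hbar-x_0\cdot\nabla}$ and
$\T_z\rho=\tau_z\,\rho\,\tau_z^*$. The maps $\T_z$ form a group of isometries of each
$\cL^p$, and, in the sense of forms,
\begin{equation}\label{eq:generator}
  \frac{\mathrm d}{\mathrm dt}\T_{tz}\rho=-\T_{tz}(z\cdot\Dh\rho).
\end{equation}
The quantum seminorms are $\Nrm{\rho}{\cW^{0,p}}=\Nrm{\rho}{\cL^p}$,
$\Nrm{\rho}{\cW^{1,p}}=\Nrm{\Dh\rho}{\cL^p}$ and
\[
  \Nrm{\rho}{\cW^{s,p}}^p=\int\Nrm{\T_z\rho-\rho}{\cL^p}^p\,\nu(\mathrm dz),
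  \qquad 0<s<1.
\]
The operator $(-\DDh)^{s/2}\rho$ is defined by applying $(-\Delta)^{s/2}$ to the Weyl
symbol of $\rho$. We use this definition in the form \eqref{eq:laplacian} below.

\subsection{Quantum Sobolev inequalities}

Let $\theta_\alpha=\sup_{y>0}(1-e^{-y})/y^{\alpha}$. Notice that
$\theta_\alpha\le\theta_1=1$ for $\alpha\in[0,1]$.

\begin{thm}[\textbf{Gagliardo--Sobolev inequalities}]\label{thm:main}
Assume \eqref{eq:exponents}. For every compact operator $\rho$,
\[
  \Nrm{\rho}{\cL^q}\le\Ct_{s,p}\Nrm{\rho}{\cW^{s,p}}.
\]
The optimal constant $\Ct_{s,p}$ does not depend on $\hbar$ and satisfies
$C_{s,p}\le\Ct_{s,p}\le C_{s,p}+\eps$, where, with $r=\max(p,p')$, one can take
\begin{align}
  \eps&=\frac{\omega_{2d}}{\omega_{2d+1}}
    &&\text{if }s=1,\label{eq:cst1}\\
  \eps&=\frac{(1-2^{(s-1)r})^{1/r}}{\gamma_{s,p}^{1/p}\,(p')^{d+s/2}}
        \Big(\frac{\omega_{2d}}{\omega_{(2d+s)p'}}\Big)^{1/p'}
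    &&\text{if }0<s<1,\label{eq:cstfrac}\\
  \eps&=\frac{\min(\theta_s,\theta_{s/2})}{(8\pi)^{s/2}}
    &&\text{if }p=2\text{ or }q=2.\label{eq:cst2}
\end{align}
For $p=1$, \eqref{eq:cstfrac} stands for its limit
$\gamma_{s,1}^{-1}\sup_z|z|^{2d+s}e^{-\pi|z|^2}$. In \eqref{eq:cst2}, the normalization
for $0<s<1$ is $\gamma_{s,p}=1/\kappa_{s,p}$.
\end{thm}

\begin{remark}\label{rmk:comparison}
This is \cite[Theorem~1]{L}, where the lower bound is given only for $s=1$ or $p=2$.
Two points concerning \eqref{eq:cst2} need care.

First, the bound is printed in \cite{L} with $\theta_s$, whereas its proof there
(Lemmas~4.2 and~4.3) yields $\theta_{s/2}$, which is larger for small $s$.
Section~\ref{sec:hilbert} proves the bound with $\theta_{s/2}$. The only role of
Appendix~\ref{app} is to show that the printed bound is true as well.

Second, for $q=2$ and $0<s<1$ the bound is stated but not proved in \cite{L}, and it
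depends on $\gamma_{s,p}$. That constant is prescribed there only for $p=2$ and in the
limits $s\to0$, $s\to1$ and $p\to\infty$. Our choice is compatible with these
prescriptions, since it concerns at most one value of $s$ for each $p\ne2$. For another
choice, such as the example in \cite[Remark~2.1]{L}, homogeneity gives \eqref{eq:cst2}
with the extra factor $(\gamma_{s,p}\kappa_{s,p})^{-1/p}$. We do not claim that this
factor can be removed.
\end{remark}

\begin{thm}[\textbf{Bessel--Sobolev inequalities}]\label{thm:bessel}
Assume \eqref{eq:exponents} with $s>0$ and $p>1$. For every compact operator $\rho$,
\[
  \Nrm{\rho}{\cL^q}\le
  \Big(C^{\mathrm B}_{s,p}+\frac{2}{(4\pi)^{s/2}\,\Gamma(1+s/2)}\Big)
  \Nrm{(-\DDh)^{s/2}\rho}{\cL^p}.
\]
\end{thm}

In \cite[Theorem~2]{L}, the constant of this inequality is estimated only for
$p\le2\le q$.

\section{Coherent states}

Conjugation by the unitary map $\varphi\mapsto h^{d/4}\varphi(\sqrt h\,\cdot)$ turns
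$\tau_z$ into the translation by $z/\sqrt h$ for the Planck constant $1$. The two sides
of each theorem are then multiplied by $h^{d/q}$ and $h^{d/p-s/2}$, which are equal by
\eqref{eq:exponents}. Hence the optimal constants do not depend on $\hbar$, and
\emph{we take $h=1$ from now on}. In particular,
\begin{equation}\label{eq:nested}
  \Nrm{B}{\cL^b}\le\Nrm{B}{\cL^a}\qquad\text{if }a\le b.
\end{equation}

Let $g_t(z)=t^{-d}e^{-\pi|z|^2/t}$, so that $\widehat{g_t}(w)=e^{-\pi t|w|^2}$, and let
$g=g_1$. For $k\in L^1$, we use Werner's notation $k\star B=\int k(z)\,\T_zB\dd z$.
Integrals of operators are weak integrals. Let $\psi_z=\tau_z(2^{d/4}e^{-\pi|x|^2})$ be
the coherent states and $P_z=|\psi_z\rangle\langle\psi_z|$. The Husimi transform and its
adjoint, the Toeplitz quantization, are
\[
  \Hu B(z)=\langle\psi_z,B\psi_z\rangle,\qquad \Hu^*f=\int f(z)\,P_z\dd z .
\]
On vectors they act component by component. We need three textbook facts
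\cite[Chapters~1 and~2]{F}: the map $\Hu$ is injective on bounded operators, and
\begin{equation}\label{eq:coherent}
  \int|\langle\tau_z\phi,\varphi\rangle|^2\dd z=\|\phi\|^2\|\varphi\|^2,
  \qquad
  |\langle\psi_z,\psi_w\rangle|^2=g(z-w).
\end{equation}

For $m=1$, the next lemma is a well-known form of the Berezin--Lieb inequalities
\cite{B,Li,LS}, and the proof below adapts their usual proof.

\begin{lem}\label{lem:schur}
Let $1\le a<\infty$. For $B:\mathcal H\to\mathcal H^m$ and $f:\Rdd\to\mathbb C^m$,
\[
  \Nrm{\Hu B}{L^a}\le\Nrm{B}{\cL^a},\qquad \Nrm{\Hu^*f}{\cL^a}\le\Nrm{f}{L^a}.
\]
\end{lem}

\begin{proof}
Let $B=\sum_j\mu_j|u_j\rangle\langle v_j|$ be a singular value decomposition, with
$(u_j)$ orthonormal in $\mathcal H^m$ and $(v_j)$ orthonormal in $\mathcal H$. Write
$\Hu B(z)=|\Hu B(z)|\,e(z)$ with $e(z)$ a unit vector of $\mathbb C^m$, and let
$\Psi_z=(e_k(z)\psi_z)_k$, a unit vector of $\mathcal H^m$. Then
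\[
  |\Hu B(z)|=\langle\Psi_z,B\psi_z\rangle\le\sum_j\mu_jK_j(z),
  \qquad K_j(z)=|\langle\Psi_z,u_j\rangle\langle v_j,\psi_z\rangle|.
\]
The Cauchy--Schwarz and Bessel inequalities give $\sum_jK_j\le1$. Since
$|\langle\Psi_z,u_j\rangle|^2\le\sum_k|\langle\psi_z,u_{j,k}\rangle|^2$, the
Cauchy--Schwarz inequality and \eqref{eq:coherent} give $\int K_j\le1$. Hence
$|\Hu B|^a\le\sum_j\mu_j^aK_j$ by Jensen's inequality, and integrating proves the first
bound. That bound is obvious for $a=\infty$. The second one follows by duality, because
$\Tr(A^*\,\Hu^*f)=\int\overline{\Hu A}\cdot f$ for $A$ of finite rank.
\end{proof}

Both maps intertwine the translations: $\Hu\T_zB=(\Hu B)(\cdot-z)$ and
$\T_z\Hu^*f=\Hu^*(f(\cdot-z))$. By \eqref{eq:generator} they also intertwine the
gradients. Applying the lemma to differences if $s<1$, and to gradients if $s=1$, we get
\begin{equation}\label{eq:seminorms}
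  \Nrm{\Hu\rho}{\dot W^{s,p}}\le\Nrm{\rho}{\cW^{s,p}},
  \qquad
  \Nrm{\Hu^*f}{\cW^{s,p}}\le\Nrm{f}{\dot W^{s,p}}.
\end{equation}
Moreover, for bounded $\rho$,
\begin{equation}\label{eq:products}
  \Hu\Hu^*f=g*f,\qquad \Hu^*\Hu\rho=g\star\rho .
\end{equation}
The first identity follows from \eqref{eq:coherent}. The two sides of the second one then
have the same Husimi transform $g*\Hu\rho$, so they are equal.

\section{Proofs}

The case $s=0$ is trivial, so let $s>0$. We write $C=C_{s,p}$ and $\Ct=\Ct_{s,p}$.
Section~\ref{sec:upper} proves the inequality of Theorem~\ref{thm:main} with the bounds
\eqref{eq:cst1} and \eqref{eq:cstfrac}, and the next two sections give the other
estimates on $\Ct$.

\subsection{Proof of the Gagliardo--Sobolev inequalities}\label{sec:upper}

Let $\rho$ be compact with $N:=\Nrm{\rho}{\cW^{s,p}}<\infty$. Since $\rho$ is a norm
limit of finite rank operators, $\Hu\rho$ is a uniform limit of integrable functions, and
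so it vanishes at infinity. Therefore $\Nrm{\Hu\rho}{L^q}\le CN$ by \eqref{eq:classical}
and \eqref{eq:seminorms}. By \eqref{eq:products},
\[
  \rho=\Hu^*\Hu\rho+R,\qquad R=\int g(z)\,(\rho-\T_z\rho)\dd z,
\]
so Lemma~\ref{lem:schur} and \eqref{eq:nested} give
\begin{equation}\label{eq:key}
  \Nrm{\rho}{\cL^q}\le\Nrm{\Hu\rho}{L^q}+\Nrm{R}{\cL^p}\le CN+\Nrm{R}{\cL^p}.
\end{equation}
It remains to check that $\Nrm{R}{\cL^p}\le\eps N$. The constants come from the formula
$\int g(z)|z|^b\dd z=\omega_{2d}/\omega_{2d+b}$.

\subsubsection*{The case $s=1$}
The operator $z\cdot\Dh\rho$ is the composition of $\Dh\rho$ with a map
$\mathcal H^{2d}\to\mathcal H$ of norm $|z|$. Hence
$\Nrm{\rho-\T_z\rho}{\cL^p}\le|z|N$ by \eqref{eq:generator}. Integrating against $g$
proves \eqref{eq:cst1}.

\subsubsection*{The case $0<s<1$}
The space $X=L^p(\nu;\cL^p)$ is a noncommutative $L^p$ space. For $1<p<\infty$, the
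Clarkson--McCarthy inequality \cite{Mc}, \cite[Section~5]{FK} says that
\[
  \big\|\tfrac{a+b}2\big\|_X^r+\big\|\tfrac{a-b}2\big\|_X^r\le N^r
  \qquad\text{whenever }\Nrm{a}{X}=\Nrm{b}{X}=N .
\]
Take $a(z)=\rho-\T_z\rho$ and $b(z)=a(-z)$. Since $a(z)-b(z)=\T_{-z}\,a(2z)$, a change of
variables gives $\Nrm{a-b}{X}=2^sN$, and so
\[
  \big\|\tfrac{a+b}2\big\|_X\le(1-2^{(s-1)r})^{1/r}N .
\]
For $p=1$ this holds with the factor $1$, by the triangle inequality. As $g$ is even,
$R=\int g\,\frac{a+b}2\dd z$, and H\"older's inequality yields
\[
  \Nrm{R}{\cL^p}\le
  \gamma_{s,p}^{-1/p}\,\big\|g(z)\,|z|^{s+2d/p}\big\|_{L^{p'}}\,
  (1-2^{(s-1)r})^{1/r}N .
\]
For $p>1$, the $L^{p'}$ norm equals
$(p')^{-d-s/2}(\omega_{2d}/\omega_{(2d+s)p'})^{1/p'}$. This proves \eqref{eq:cstfrac}.
\qed

\subsection{The lower bound}

Let $f\in L^q$ have a finite seminorm. The operator $\Hu^*f$ belongs to $\cL^q$, so it is
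compact. By \eqref{eq:products}, Lemma~\ref{lem:schur} and \eqref{eq:seminorms},
\[
  \Nrm{g*f}{L^q}\le\Nrm{\Hu^*f}{\cL^q}\le\Ct\,\Nrm{f}{\dot W^{s,p}}.
\]
Applying this to $f(\sqrt t\,\cdot)$ and using \eqref{eq:exponents}, we may replace $g$ by
$g_t$. Letting $t\to0$ gives $C\le\Ct$. \qed

\subsection{The cases \texorpdfstring{$p=2$ and $q=2$}{p=2 and q=2}}\label{sec:hilbert}

The Wigner transform $B\mapsto f_B$ is unitary from $\cL^2$ onto $L^2$, intertwines
translations and gradients, and maps $P_0$ to $g_{1/2}$ \cite{F}. Consequently
$\Hu B=g_{1/2}*f_B$, and $\Hu^*f$ has Wigner transform $g_{1/2}*f$. One of the two maps in
$\Hu^*\Hu$ can now be replaced by this isometry.

We may assume that $\rho\in\cL^2$. Indeed $\rho\in\cL^q$ by Section~\ref{sec:upper}, which
settles the case $q=2$. If $p=2$, then $\rho-g_t\star\rho\in\cL^2$, for the same reason as
$R$. The map $B\mapsto B-g_t\star B$ commutes with $\T_z$ and $\Dh$, and acts on $\cL^2$
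as the Fourier multiplier $1-\widehat{g_t}\in[0,1]$, so it does not increase the
seminorm. As $t\to\infty$, the contractions $B\mapsto g_t\star B$ tend strongly to $0$ on
$\cL^2$, hence on $\cL^q$ by density. It is thus enough to treat $\rho-g_t\star\rho$.

Let $f=f_\rho$. We claim that
\begin{equation}\label{eq:Hs}
  \Nrm{f}{\dot H^s}\le N .
\end{equation}
For $s=1$ this is \eqref{eq:nested}, since $p\le2$. For $s<1$, \eqref{eq:nested} and
Minkowski's integral inequality give, with
$F(z,w)=(e^{-2i\pi z\cdot w}-1)\widehat f(w)$,
\[
  N\ge\big\|\Nrm{F}{L^2_w}\big\|_{L^p_z(\nu)}
   \ge\big\|\Nrm{F}{L^p_z(\nu)}\big\|_{L^2_w}
   =(\gamma_{s,p}\kappa_{s,p})^{1/p}\Nrm{f}{\dot H^s}=\Nrm{f}{\dot H^s}.
\]
Since $1-e^{-\pi|w|^2/2}\le\theta_{s/2}(8\pi)^{-s/2}|2\pi w|^s$, it follows that
\[
  E:=\Nrm{f-g_{1/2}*f}{L^2}\le\theta_{s/2}(8\pi)^{-s/2}N .
\]
Finally,
\begin{align*}
  \Nrm{\rho}{\cL^2}&=\Nrm{f}{L^2}\le\Nrm{\Hu\rho}{L^2}+E\le CN+E&&\text{if }q=2,\\
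  \Nrm{\rho}{\cL^q}&\le\Nrm{\Hu^*f}{\cL^q}+\Nrm{\rho-\Hu^*f}{\cL^2}
     \le\Nrm{f}{L^q}+E\le CN+E&&\text{if }p=2.
\end{align*}
This is \eqref{eq:cst2} with $\theta_{s/2}$. It contains the bound with $\theta_s$ when
$s=1$, and Appendix~\ref{app} gives that bound when $s<1$. \qed

\subsection{Proof of the Bessel--Sobolev inequalities}

Let $\mu=(-\DDh)^{s/2}\rho\in\cL^p$. After convolution of the symbols with $g_{1/2}$, the
definition of $\mu$ reads
\begin{equation}\label{eq:laplacian}
  \Hu\mu=(-\Delta)^{s/2}\Hu\rho .
\end{equation}
This is meant in the sense of distributions, which is legitimate because $\Hu\rho$ is
bounded and $(-\Delta)^{s/2}\varphi\in L^1$ for Schwartz functions $\varphi$. By
\eqref{eq:classical} and Lemma~\ref{lem:schur},
$\Nrm{\Hu\rho}{L^q}\le C^{\mathrm B}_{s,p}\Nrm{\mu}{\cL^p}$.

For the remainder we use a standard subordination formula. With $\alpha=s/2$, let
\[
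  k=\frac{(4\pi)^{-\alpha}}{\Gamma(\alpha)}\int_0^\infty
    \big(t^{\alpha-1}-\mathbf 1_{t>1}(t-1)^{\alpha-1}\big)\,g_t\dd t .
\]
The weight in parentheses has mass $1/\alpha$ on $(0,1)$, where it is positive, and
$-1/\alpha$ on $(1,\infty)$, where it is negative. Hence
$\Nrm{k}{L^1}\le2(4\pi)^{-\alpha}/\Gamma(1+\alpha)$. Euler's integral gives
$|2\pi w|^s\,\widehat k=1-\widehat g$, that is
$k*(-\Delta)^{s/2}\varphi=\varphi-g*\varphi$. Testing against $\varphi$, we deduce that
$k*\Hu\mu=\Hu\rho-g*\Hu\rho=\Hu R$. Since $\Hu$ is injective, $R=k\star\mu$, and so
$\Nrm{R}{\cL^p}\le\Nrm{k}{L^1}\Nrm{\mu}{\cL^p}$. The first inequality of \eqref{eq:key}
concludes the proof. \qed

\appendix

\section{The constant \texorpdfstring{$\theta_s$}{theta}}\label{app}

We prove that $\Ct\le C+\theta_s(8\pi)^{-s/2}$ when $0<s<1$ and $p=2$ or $q=2$. The idea
is to use a Gaussian narrower than that of a coherent state. We keep the notations and
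the reduction of Section~\ref{sec:hilbert}.

Let $0<t\le1$ and $\lambda=(t-1)/(t+1)$. By Mehler's formula, $g_{t/2}$ is the Wigner
transform of the operator $Q$ with eigenvalue $(1-\lambda)^d\lambda^{n_1+\dots+n_d}$ on
the Hermite function of index $n$. Its trace norm is $t^{-d}$, and
$g_{t/2}*f_B(z)=\Tr(B\,\T_zQ)$. Expanding $B$ and $Q$ into rank one operators and using
\eqref{eq:coherent}, we see that $B\mapsto g_{t/2}*f_B$ has norm at most $t^{-d}$ from
$\cL^1$ to $L^1$. It has norm at most $1$ from $\cL^2$ to $L^2$. The Riesz--Thorin theorem
for Schatten classes \cite[Chapter~2]{Si} therefore gives
\begin{equation}\label{eq:narrow}
  \Nrm{g_{t/2}*f_B}{L^a}\le t^{-s}\Nrm{B}{\cL^a},\qquad\frac1a=\frac12+\frac s{2d}.
\end{equation}

Set $D_t=t^{-2s}C^2+\theta_s(t/4\pi)^s$, and notice that
$1-e^{-\pi t|w|^2}\le\theta_s(t/4\pi)^s|2\pi w|^{2s}$. If $q=2$, then $a=p$. By
\eqref{eq:classical}, \eqref{eq:narrow} applied to $\T_z\rho-\rho$, and \eqref{eq:Hs},
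\[
  \Nrm{\rho}{\cL^2}^2=\Nrm{g_{t/2}*f}{L^2}^2
   +\int(1-e^{-\pi t|w|^2})\,|\widehat f\,|^2\dd w\le D_tN^2 .
\]
If $p=2$, then $a=q'$, and the dual form of \eqref{eq:classical} is
$\Nrm{u}{\dot H^{-s}}\le C\Nrm{u}{L^{a}}$. For $A$ of finite rank, \eqref{eq:narrow} and
\eqref{eq:nested} give
\[
  \Nrm{f_A}{\dot H^{-s}}^2=\Nrm{g_{t/2}*f_A}{\dot H^{-s}}^2
   +\int\frac{1-e^{-\pi t|w|^2}}{|2\pi w|^{2s}}\,|\widehat{f_A}|^2\dd w
   \le D_t\Nrm{A}{\cL^{a}}^2,
\]
and $|\Tr(A^*\rho)|\le\Nrm{f_A}{\dot H^{-s}}N$ by \eqref{eq:Hs}. In both cases,
$\Ct^2\le D_t$.

It remains to choose $t$. Let $\eta=\theta_s(8\pi)^{-s/2}$, $L=(2\pi)^{-s/2}$ and
$M=C+\eta$, so that $D_t=t^{-2s}C^2+\eta Lt^s$. Taking $y=1/2$ in the definition of
$\theta_s$ gives $\eta\ge(1-e^{-1/2})L>0.39\,L$. By the arithmetic-geometric mean
inequality,
\[
  M^3\ge\tfrac{27}4\,C\eta^2\ge CL^2 .
\]
For $t^s=\min(1,M/L)$, we get $t^{-2s}C^2\le CM$ and $\eta Lt^s\le\eta M$. Hence
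$\Ct^2\le D_t\le M^2$. \qed

\end{document}
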